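\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bpsi}{\bm{\psi}}
\DeclareMathOperator{\tr}{tr}

\title{A Leave-One-Out Convergence Analysis of\\ Least-Squares Polynomial Chaos Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least-squares regression on random samples is a standard way to compute Polynomial Chaos (PC) expansions. A theorem of Hampton and Doostan controls its stability and mean square error through a \emph{coherence parameter}. The usual proof invokes the matrix Chernoff inequality, which rests on the Golden--Thompson inequality or on Lieb's concavity theorem. We give a short, self-contained proof with the same constants. In a suitable basis, removing one sample changes a single entry of a nonnegative matrix, so the matrix exponentials involved can be compared entry by entry. The argument also covers the truncated coherence parameter used for unbounded bases. There we show by example that the original error bound is false in general, and we prove two corrected forms of it.
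\end{abstract}

\section{Introduction}

In Uncertainty Quantification, the output of a model is viewed as a function $u(\bm\Xi)$ of a random input $\bm\Xi$ with density $f$ on a set $\Omega\subseteq\mathbb{R}^d$. Each evaluation of $u$ may require a costly simulation, so one wants to know how many evaluations suffice to build an accurate surrogate.

A Polynomial Chaos (PC) surrogate~\cite{GS} is a linear combination of polynomials $\psi_1,\dots,\psi_P$ that are orthonormal in $L_2(\Omega,f)$, with $\psi_1=1$. For $u\in L_2(\Omega,f)$ and $\bpsi:=(\psi_1,\dots,\psi_P)^T$, we write
\[
u=\bm c^T\bpsi+\epsilon,\qquad \bm c:=\int_\Omega u\,\bpsi\,f .
\]
The \emph{truncation error} $\epsilon$ is orthogonal to every $\psi_k$, and $\E(\epsilon^2):=\int_\Omega\epsilon^2f$ is the least mean square error attainable in this basis. Given independent samples $\bm Y_1,\dots,\bm Y_N$ from a density $f_{\bm Y}$ and a weight function $w>0$, the least-squares approximation is $\hat u:=\hat{\bm c}^T\bpsi$, where
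\begin{equation}\label{eq:ls}
\hat{\bm c}\in\mathop{\arg\min}_{\bm a\in\mathbb{R}^P}\ \sum_{i=1}^N w^2(\bm Y_i)\big(u(\bm Y_i)-\bm a^T\bpsi(\bm Y_i)\big)^2 .
\end{equation}

Cohen, Davenport and Leviatan~\cite{CDL} analyzed (\ref{eq:ls}) for $w=1$ in two steps: the empirical Gram matrix is close to the identity with high probability, and on that event a second moment calculation bounds the error. Hampton and Doostan~\cite[Theorem 2.1]{HD} treated general weights and unbounded bases, and identified a sampling density for which $N$ of order $P\log P$ suffices. Further developments appear in~\cite{CM} and in the surveys~\cite{Adcock,KU}.

The difficulty lies in the first step, for which \cite{CDL,HD,CM} cite the matrix Chernoff inequality. Ahlswede and Winter~\cite{AW} derived such an inequality from the Golden--Thompson inequality, which also underlies Oliveira's treatment of rank-one sums~\cite{Oliveira}. Tropp~\cite{Tropp} used Lieb's concavity theorem. The most elementary alternative we know is that of Mackey, Jordan, Chen, Farrell and Tropp~\cite{MJCFT}. It reaches Bernstein-type bounds through an exchangeable pair, a mean value trace inequality deduced from the generalized Klein inequality, and an estimate of a matrix conditional variance.

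\subsection{Contributions of This Work}

We prove the main theorem of~\cite{HD} without any of these tools. The only matrix theory we use is the spectral theorem and the power series of the exponential. The first step reduces to the entrywise inequalities
\[
0\le \bm A\le \bm A+t\bm x\bm x^T\le \bm A+t\bm I\qquad(\|\bm x\|\le1,\ t\ge0),
\]
which hold for any symmetric $\bm A$ after a change of basis and a shift by a multiple of $\bm I$. The exponential preserves this order, although it does not preserve the semidefinite order. Leaving out one sample then bounds each end of the spectrum in one line.

Several ingredients are borrowed. The trace moment generating function comes from~\cite{AW}. Bounding its derivative is the strategy of~\cite{MJCFT}; see also~\cite{TroppMin} for Stein's method applied to positive semidefinite sums. In dimension one, our differential inequality is the familiar one for bounded size-bias couplings~\cite{GG,AB}. The change of basis was used by Katsnelson~\cite{Kats} for the rank-one case of the Bessis--Moussa--Villani conjecture. The second step is that of~\cite{CDL}, in vector form. What we have not seen elsewhere is the use of the entrywise comparison to carry the size-bias argument over to matrices.

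The theorem in~\cite{HD} is stated for two definitions of coherence. For the untruncated one we prove it exactly as stated. For the truncated one we prove the probability bound as stated, but the error bound cannot be proved, because it is false in general. We show that it holds as stated when $N\le20\sqrt P\mu_2$, where $\mu_2$ is the coherence. For all $N$, it holds if a bias term is included or if the error is measured on the truncated domain.

Section~\ref{sec:results} gives the definitions and the main theorem. Section~\ref{sec:sampling} treats coherence-optimal sampling and states the counterexample. Section~\ref{sec:proofs} contains the proofs of the theorems.

\section{Definitions and Recovery Results}\label{sec:results}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\E(X;\cE):=\E(X\bm 1_{\cE})$.

\subsection{Sampling and Coherence Definitions}

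Let $B:=\|\bpsi\|$. We fix a measurable set $\cS\subseteq\Omega$ on which the weight compensates for the sampling density,
\begin{equation}\label{eq:weight}
w^2f_{\bm Y}=f\quad\text{on }\cS,
\end{equation}
and define
\[
\mu_2:=\sup_{\cS}\,w^2B^2,\qquad q:=\Prob(\bm Y_1\notin\cS),\qquad
\beta:=\Big\|\int_{\cS^c}\bpsi\bpsi^Tf\Big\| .
\]
The \emph{coherence parameter} $\mu_2$ is assumed finite. The two definitions in~\cite{HD} correspond to two choices of $\cS$. The \emph{untruncated} choice is $\cS=\Omega$, for which $q=\beta=0$. The \emph{truncated} choice minimizes $\mu_2$ subject to
\begin{equation}\label{eq:trunc}
q\le\frac1{NP},\qquad \int_{\cS^c}B^2f\le\frac1{20\sqrt P}.
\end{equation}
In~\cite{HD} this integral is written as the expectation of $w^2B^2\bm 1_{\cS^c}$ under $f_{\bm Y}$. The two agree when (\ref{eq:weight}) holds on all of $\Omega$, as is assumed in the proof there. The norm of a positive semidefinite matrix is at most its trace, so (\ref{eq:trunc}) implies $\beta\le1/(20\sqrt P)$.

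As in~\cite{HD}, the Gram matrix and the sampling event are
\[
\bm M:=\frac1N\sum_{i=1}^N(w^2\bpsi\bpsi^T)(\bm Y_i),\qquad
\cE:=\{\bm Y_1,\dots,\bm Y_N\in\cS\}\cap\{\|\bm M-\bm I\|\le1/2\}.
\]
On $\cE$ we have $\|\bm M^{-1}\|\le2$, and the solution of (\ref{eq:ls}) is unique.

\subsection{Convergence Theorem}

\begin{thm}\label{thm:main}
If $\beta\le1/20$, then
\begin{equation}\label{eq:prob}
\Prob(\cE)\ge1-Nq-2P\exp(-0.1N/\mu_2),
\end{equation}
and for every $u\in L_2(\Omega,f)$,
\begin{align}
\E\big(\|u-\hat u\|^2_{L_2(\Omega,f)};\cE\big)&\le\E(\epsilon^2)\Big(1+4\max\Big\{\frac{\mu_2}N,\beta\Big\}\Big),\label{eq:errO}\\
\E\big(\|u-\hat u\|^2_{L_2(\cS,f)};\cE\big)&\le\E(\epsilon^2)\Big(1+\frac{4\mu_2}N\Big).\label{eq:errS}
\end{align}
\end{thm}

For $\cS=\Omega$ the two error bounds coincide, and this is exactly the untruncated case of~\cite[Theorem 2.1]{HD}.

Under (\ref{eq:trunc}) we have $Nq\le1/P$, so (\ref{eq:prob}) gives the probability $1-1/P-2P\exp(-0.1N/\mu_2)$ stated there. The error bound stated there is
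\begin{equation}\label{eq:claimed}
\E\big(\|u-\hat u\|^2_{L_2(\Omega,f)};\cE\big)\le\E(\epsilon^2)\Big(1+\frac{4\mu_2}N\Big).
\end{equation}
This is (\ref{eq:errO}) whenever $N\beta\le\mu_2$, and in particular whenever $N\le20\sqrt P\mu_2$. Theorem~\ref{thm:counter} shows that it can fail for large $N$.

\section{Sampling Methods}\label{sec:sampling}

The sampling schemes of~\cite{HD} are built from an envelope $G\ge B$ in $L_2(\Omega,f)$. Those supported on all of $\Omega$ are
\begin{equation}\label{eq:envelope}
f_{\bm Y}:=\frac{G^2f}{Z},\qquad w:=\frac{\sqrt Z}{G},\qquad Z:=\int_\Omega G^2f ,
\end{equation}
and they satisfy (\ref{eq:weight}) for every $\cS$.

\subsection{Coherence-optimal Sampling}

With $\cS=\Omega$, every scheme has $\mu_2\ge\int w^2B^2f_{\bm Y}=\int B^2f=P$. The choice $G=B$ gives $w^2B^2\equiv P$ and so attains this minimum. Substituting $\mu_2=P$ in Theorem~\ref{thm:main} recovers the sampling rate of~\cite{HD}.

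\begin{cor}
Let $G=B$, $\cS=\Omega$, $\tau>0$ and $0<\varrho<1$. If
\[
N\ge P\max\Big\{\frac{4\,\E(\epsilon^2)}{\tau},\ 10\log\frac{2P}{1-\varrho}\Big\},
\]
then $\Prob(\cE)\ge\varrho$ and $\E\big(\|u-\hat u\|^2_{L_2(\Omega,f)};\cE\big)\le\E(\epsilon^2)+\tau$.
\end{cor}

\subsection{A Sampling with Persistent Bias}

On $\cE$, the data say nothing about $u$ outside $\cS$. The resulting error need not vanish as $N$ grows.

\begin{thm}\label{thm:counter}
Let $\psi_1,\dots,\psi_P$ be the first $P$ orthonormal Legendre polynomials on $\Omega=[-1,1]$. There are a set $\cS$ with $\beta>0$, a function $u$, and for each $N\ge2$ a scheme (\ref{eq:envelope}), such that $\cS$ minimizes $\mu_2$ subject to (\ref{eq:trunc}), $\mu_2\le P$, and
\[
\lim_{N\to\infty}\frac{\E\big(\|u-\hat u\|^2_{L_2(\Omega,f)};\cE\big)}{\E(\epsilon^2)}=\frac1{1-\beta}>1+\beta .
\]
\end{thm}

Thus (\ref{eq:claimed}) fails in this example for all large $N$, and the dependence on $\beta$ in (\ref{eq:errO}) is sharp up to the factor $4$. The example does not exclude (\ref{eq:claimed}) for particular schemes, such as Gaussian sampling of Hermite polynomials.

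\section{Proofs of Theorems in Sections~\ref{sec:results} and~\ref{sec:sampling}}\label{sec:proofs}

We begin with the effect of one rank-one term on a matrix exponential.

\begin{lem}\label{lem:one}
Let $\bm A$ be a real symmetric $P\times P$ matrix, and let $\bm C=\bm A+t\bm x\bm x^T$ with $\|\bm x\|\le1$ and $t\ge0$. Then
\[
\tr e^{\bm A}\le\tr e^{\bm C}\qquad\text{and}\qquad \bm x^Te^{\bm C}\bm x\le e^t\,\bm x^Te^{\bm A}\bm x .
\]
\end{lem}

\begin{proof}
Assume $\bm x\ne0$ and put $\bm v_1=\bm x/\|\bm x\|$. Take an orthonormal basis $\bm v_2,\dots,\bm v_P$ of $\bm x^\perp$ that diagonalizes the quadratic form of $\bm A$ on $\bm x^\perp$, with signs chosen so that $\bm v_1^T\bm A\bm v_j\ge0$ for $j\ge2$. In the basis $\bm v_1,\dots,\bm v_P$, the off-diagonal entries of $\bm A$ are nonnegative. We may assume that the diagonal entries are too, since adding $s\bm I$ to $\bm A$ multiplies both sides of both inequalities by $e^s$.

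Now $\bm C$ is obtained by adding $t\|\bm x\|^2\in[0,t]$ to the $(1,1)$ entry of $\bm A$. Hence $0\le\bm A\le\bm C\le\bm A+t\bm I$ entrywise. Sums and products of nonnegative matrices preserve entrywise inequalities, so the power series gives
\[
e^{\bm A}\le e^{\bm C}\le e^te^{\bm A}\qquad\text{entrywise}.
\]
Take the trace in the first inequality and the $(1,1)$ entry in the second.
\end{proof}

We apply this comparison to a random sum with and without its last term.

\begin{lem}\label{lem:mgf}
Let $\bm x_1,\dots,\bm x_N\in\mathbb{R}^P$ be independent and identically distributed with $\|\bm x_i\|\le1$, and let $\bm H=\sum_i\bm x_i\bm x_i^T$. If the eigenvalues of $\E\bm H$ lie in $[a,b]$ with $a\ge0$, then for $t\ge0$,
\[
\E\tr e^{t\bm H}\le P\exp\big(b(e^t-1)\big),\qquad
\E\tr e^{-t\bm H}\le P\exp\big(a(e^{-t}-1)\big).
\]
\end{lem}

\begin{proof}
Write $\bm x=\bm x_N$, $\bm K=\bm H-\bm x\bm x^T$ and $\phi_\pm(t)=\E\tr e^{\pm t\bm H}$. As $\bm H$ is bounded and the samples play symmetric roles,
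\[
\pm\phi_\pm'(t)=\E\tr\big(\bm He^{\pm t\bm H}\big)=N\,\E\big(\bm x^Te^{\pm t\bm H}\bm x\big).
\]
As $\bm x$ is independent of $\bm K$, we also have $N\,\E(\bm x^Te^{\pm t\bm K}\bm x)=\E\tr\big((\E\bm H)e^{\pm t\bm K}\big)$. Lemma~\ref{lem:one}, first with $(\bm A,\bm C)=(t\bm K,t\bm H)$ and then with $(\bm A,\bm C)=(-t\bm H,-t\bm K)$, therefore gives
\begin{align*}
\phi_+'(t)&\le e^{t}N\,\E\big(\bm x^Te^{t\bm K}\bm x\big)\le be^{t}\,\E\tr e^{t\bm K}\le be^{t}\phi_+(t),\\
-\phi_-'(t)&\ge e^{-t}N\,\E\big(\bm x^Te^{-t\bm K}\bm x\big)\ge ae^{-t}\,\E\tr e^{-t\bm K}\ge ae^{-t}\phi_-(t).
\end{align*}
Divide by $\phi_\pm(t)$ and integrate, using $\phi_\pm(0)=P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\emph{Stability.} Let $n=N/\mu_2$ and $\bm x_i=\mu_2^{-1/2}(w\bpsi\bm 1_{\cS})(\bm Y_i)$, so that $\|\bm x_i\|\le1$. By (\ref{eq:weight}) and orthonormality,
\[
\E\bm H=n\int_{\cS}\bpsi\bpsi^Tf=n\Big(\bm I-\int_{\cS^c}\bpsi\bpsi^Tf\Big),
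\]
whose eigenvalues lie in $[0.95n,n]$. The trace of a positive definite matrix bounds each of its eigenvalues. Markov's inequality and Lemma~\ref{lem:mgf} with $t=1/2$ thus give
\begin{align*}
\Prob\big(\lambda_{\max}(\bm H)\ge3n/2\big)&\le P\exp\big(n(e^{1/2}-1)-3n/4\big)\le Pe^{-0.1n},\\
\Prob\big(\lambda_{\min}(\bm H)\le n/2\big)&\le P\exp\big(0.95n(e^{-1/2}-1)+n/4\big)\le Pe^{-0.1n},
\end{align*}
because $e^{1/2}<1.65$ and $e^{-1/2}<0.61$. Outside an event of probability at most $Nq$, all samples lie in $\cS$, and then $\bm H=n\bm M$. This proves (\ref{eq:prob}).

\medskip
\noindent\emph{Accuracy.} Fix $\bm a\in\mathbb{R}^P$, and let $r=u-\bm a^T\bpsi$ and $\bm z_i=(w^2r\bpsi\bm 1_{\cS})(\bm Y_i)$. On $\cE$, the normal equations of (\ref{eq:ls}) read $\bm M(\hat{\bm c}-\bm a)=N^{-1}\sum_i\bm z_i$, and $\|\bm M^{-1}\|\le2$. By independence, (\ref{eq:weight}) and the definition of $\mu_2$,
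\begin{align}
\E\big(\|\hat{\bm c}-\bm a\|^2;\cE\big)\le4\,\E\Big\|\frac1N\sum_i\bm z_i\Big\|^2
&\le\frac4N\E\|\bm z_1\|^2+4\|\E\bm z_1\|^2\nonumber\\
&\le\frac{4\mu_2}N\int_{\cS}r^2f+4\Big\|\int_{\cS}r\bpsi f\Big\|^2.\label{eq:second}
\end{align}
Take $\bm a=\bm c$, so that $r=\epsilon$. Orthogonality gives
\begin{equation}\label{eq:pyth}
\|u-\hat u\|^2_{L_2(\Omega,f)}=\E(\epsilon^2)+\|\hat{\bm c}-\bm c\|^2 .
\end{equation}
If $\cS=\Omega$, the last term of (\ref{eq:second}) vanishes and the proof is complete.

\medskip
\noindent\emph{Truncation.} For general $\cS$ we have $\int_{\cS}\epsilon\bpsi f=-\int_{\cS^c}\epsilon\bpsi f$. For every unit vector $\bm v$, the Cauchy--Schwarz inequality gives $\big(\int_{\cS^c}\epsilon\,\bm v^T\bpsi f\big)^2\le\beta\int_{\cS^c}\epsilon^2f$. So the right side of (\ref{eq:second}) is at most
\[
\frac{4\mu_2}N\int_{\cS}\epsilon^2f+4\beta\int_{\cS^c}\epsilon^2f\le4\max\Big\{\frac{\mu_2}N,\beta\Big\}\E(\epsilon^2),
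\]
and (\ref{eq:errO}) follows from (\ref{eq:pyth}).

For (\ref{eq:errS}), let $\bm a^T\bpsi$ instead be the best approximation to $u$ in $L_2(\cS,f)$. Then $\int_{\cS}r\bpsi f=0$ and $\int_{\cS}r^2f\le\int_{\cS}\epsilon^2f\le\E(\epsilon^2)$. Consequently
\[
\|u-\hat u\|^2_{L_2(\cS,f)}=\int_{\cS}r^2f+\int_{\cS}\big((\hat{\bm c}-\bm a)^T\bpsi\big)^2f\le\E(\epsilon^2)+\|\hat{\bm c}-\bm a\|^2,
\]
and (\ref{eq:second}) gives (\ref{eq:errS}).\qed

\medskip
\noindent{\bf Remark.} Suppose that the data are $u(\bm Y_i)+\eta_i$, where the pairs $(\bm Y_i,\eta_i)$ are independent and identically distributed, $\E(\eta_i\mid\bm Y_i)=0$ and $\E(\eta_i^2\mid\bm Y_i)=\sigma^2(\bm Y_i)$. Replacing $r(\bm Y_i)$ by $r(\bm Y_i)+\eta_i$ leaves $\E\bm z_1$ unchanged and adds at most $\mu_2\int_{\cS}\sigma^2f$ to $\E\|\bm z_1\|^2$. Hence (\ref{eq:errO}) and (\ref{eq:errS}) hold with the extra term $4\mu_2N^{-1}\int_{\cS}\sigma^2f$. For $\cS=\Omega$ this is~\cite[Theorem 2.3]{HD}, with the constant $4$ in place of $8$.

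\subsection{Proof of Theorem~\ref{thm:counter}}

Let $\gamma=1/(20\sqrt P)$. Choose an interval $\mathcal T\subset[-1,1]$ with $\int_{\mathcal T}B^2f=\gamma$, and put $\cS=\Omega\setminus\mathcal T$. In (\ref{eq:envelope}), take $G=B$ on $\mathcal T$ and $G=NB$ on $\cS$. Then $Z=\gamma+N^2(P-\gamma)$ lies between $N^2P/2$ and $N^2P$. Hence $q=\gamma/Z\le1/(N^2P)$, and (\ref{eq:trunc}) holds.

The function $w^2B^2$ equals $Z$ on $\mathcal T$ and $Z/N^2$ on $\cS$. So $\cS$ is a minimizer, with $\mu_2=Z/N^2\le P$. By (\ref{eq:prob}), $\Prob(\cE)\to1$ as $N\to\infty$.

The matrix $\int_{\mathcal T}\bpsi\bpsi^Tf$ does not depend on $N$, and its largest eigenvalue is $\beta\in(0,\gamma]$. Let $\bm v$ be a corresponding unit eigenvector and $u=\bm 1_{\mathcal T}\,\bm v^T\bpsi$. Then $\int_\Omega u^2f=\beta$ and $\bm c=\beta\bm v$, so $\E(\epsilon^2)=\beta-\beta^2$. On $\cE$ all the data vanish, so $\hat u=0$. The ratio in the theorem therefore equals $\Prob(\cE)/(1-\beta)$, which tends to $1/(1-\beta)$.\qed

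\medskip
\noindent{\bf Remark.} The derivation of (\ref{eq:claimed}) in~\cite{HD} needs the residual to be orthogonal to the basis on $\cS$, to discard the last term of (\ref{eq:second}), and also on $\Omega$, to obtain (\ref{eq:pyth}). When $\cS\ne\Omega$, there is in general no residual with both properties.

\section{Conclusions}

The stability of least-squares PC regression follows from an entrywise comparison of matrix exponentials and a leave-one-out differential inequality. The argument relies on the summands of the Gram matrix being identically distributed and of rank one, and it loses nothing in the constants of~\cite{HD}. When the domain is truncated, the probability bound is unaffected, while the error over the full domain can include a bias of order $\beta$.

\end{document}
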